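\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QL}{\bar{\mathbf{Q}}_\ell}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\act}{\mathit{act}}
\newcommand{\pr}{\mathit{pr}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
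\DeclareMathOperator{\Gal}{Gal}

\title{Lusztig Varieties without Character Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trinh and Brosnan--Hong--Lee have expressed the graded Weyl-group character of the intersection cohomology of a regular semisimple Lusztig variety through Hecke characters and the exotic Fourier transform.
Both proofs depend on Lusztig's multiplicity formula for character sheaves.
We give a short proof, uniform in the type and the characteristic, that uses neither character sheaves nor the classification of unipotent characters.
On a Bott--Samelson resolution, Frobenius acts in degree $2i$ as $q^i$ times a monodromy operator, so the character can be found by counting points.
\end{abstract}

\maketitle

\section{Results}

\subsection{Motivation}

This paper gives a short proof of the character formula on which Trinh \cite{trinh} bases his extension of Haiman's conjecture to Weyl groups.

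Fix a Weyl group $W$, with simple reflections $S$ and length function $\ell$.
Its Hecke algebra $H_W$ is free over $\ZZ[\vv^{\pm 1}]$ on elements $\delta_w$, where $(\delta_s + 1)(\delta_s - \vv^2) = 0$ for $s \in S$.
We write $c_w$ for the Kazhdan--Lusztig element $C'_w$, so that $\vv c_s = 1 + \delta_s$.
Every $\psi \in \Irr(W)$ is integer-valued, and is the specialization at $\vv = 1$ of an irreducible Hecke character $\psi_\vv \colon H_W \to \ZZ[\vv^{\pm 1}]$.
In particular, $\psi(w) = \psi(w^{-1})$.

Haiman's conjecture \cite{haiman} is a positivity and unimodality statement about the graded class functions $\sum_\chi \chi_\vv(c_z)\chi$ on a symmetric group.
For general $W$, Trinh replaces them with
\[
\tau_{z, \vv} = \sum_{\chi, \psi \in \Irr(W)} \{\chi, \psi\}\, \psi_\vv(c_z)\, \chi.
\]
Here $\{-,-\}$ is Lusztig's truncated exotic Fourier transform, which records the multiplicities of principal series characters in Deligne--Lusztig characters (see \S\ref{subsec:finite}).
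The reason for this choice is geometric.

\subsection{Lusztig Varieties}

Let $G$ be a connected reductive group with Weyl group $W$ and flag variety $\cB$, over an algebraically closed field $\kk$.
Sheaves and cohomology are \'etale, with coefficients in $\QL$ for a prime $\ell$ invertible in $\kk$.
We write $x \cdot B = xBx^{-1}$, and $B \xrightarrow{z} B'$ for relative position $z \in W$.
Set
\[
Y_z = \{(B, g) \in \cB \times G \mid B \xrightarrow{z} g^{-1} \cdot B\}.
\]
Let $Y_{z, g} \subseteq \cB$ be the fiber over $g$.
Bars denote closures; $\bar{Y}_{z, g}$ is the \emph{closed Lusztig variety}.
We normalize $\IC$ complexes to begin in degree $0$, and let $\bar{K}_z$ be the derived pushforward of $\IC(\bar{Y}_z)$ to $G$.
Over the regular semisimple locus $G^\rs$, the map $Y_e \to G$ is a $W$-torsor, which makes $W$ a quotient of $\pi_1(G^\rs, g)$.

\begin{thm}[Trinh, Brosnan--Hong--Lee]\label{thm:main}
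Let $z \in W$ and $g \in G^\rs(\kk)$.
\begin{enumerate}
\item The sheaf $\cH^j(\bar{K}_z)|_{G^\rs}$ is lisse, with stalk $\IH^j(\bar{Y}_{z, g})$ at $g$.
It vanishes for odd $j$, and its monodromy factors through $W$.
\item For all $w \in W$,
\[
\sum_i \vv^{2i} \tr(w \mid \IH^{2i}(\bar{Y}_{z, g})) = \vv^{\ell(z)} \tau_{z, \vv}(w).
\]
\end{enumerate}
\end{thm}

For $\kk = \mathbf{C}$, part (1) is due to Abreu--Nigro \cite{an}, who also proved (2) in type $A$.
Part (2) for all complex $G$ is the first theorem of \cite{trinh}.
Its proof there combines \cite{an} with the cleanness of cuspidal character sheaves and with Lusztig's multiplicity formula \cite[Corollary~14.11]{cs3}, \cite[Theorem~23.1]{cs5}.
Independently, Brosnan--Hong--Lee \cite[Corollary~D]{bhl} obtained the theorem for any $\kk$.
They do without the topological arguments of \cite{an}, but they too use the multiplicity formula, along with the classification of unipotent character sheaves of full support.

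The multiplicity formula describes $\bar{K}_z$ over the whole of $G$, and its proof is a case-by-case analysis at the end of a series of five papers.
We show that it is unnecessary over $G^\rs$.

\subsection{Counting Points}

We replace $\bar{Y}_{z, g}$ with its Bott--Samelson resolution.
These resolutions form a smooth projective family over $G^\rs$, even when $G$ is taken over $\ZZ[1/\ell]$.
After pullback to the $W$-torsor, the generic fiber is paved by Galois-stable cells.
So the whole \emph{arithmetic} fundamental group of $G^\rs$ acts on $\HH^{2i}(i)$ through $W$ (Lemma~\ref{lem:monodromy}).
The graded trace of $w$ is therefore the number of rational points in the fiber over a regular element of a finite torus of type $w$.
That number is a trace on the space of functions on a finite flag variety, and Proposition~\ref{prop:count} evaluates it.

Apart from standard facts about reductive groups, Hecke algebras, and \'etale cohomology, we quote three classical results: Theorems~\ref{thm:bs}, \ref{thm:bb}, and \ref{thm:dl}.
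All three have uniform proofs, and none concerns Lusztig varieties.
The count produces $\{\psi, \chi\}$ rather than $\{\chi, \psi\}$, so we also need the pairing to be symmetric.
This is well known from its explicit description in \cite{lusztig84}, and a reader who grants it can stop after Section~\ref{sec:rs}.
To keep the argument free of any classification, Appendix~\ref{sec:fourier} proves the symmetry from the definition.

Several steps come from earlier work.
The transversality in Lemma~\ref{lem:smooth} goes back to Lusztig \cite{lusztig79, partitions}.
Its use to identify stalks, and the use of Bott--Samelson resolutions to prove local constancy, appear in \cite{bhl}.
We prove it by a fixed-point argument familiar from Hessenberg varieties \cite{dps}, \cite[\S 2]{bhl}.
Affine pavings of the resolutions appear in \cite{an}.
Counting points of $Y_{z, g}$ by Hecke traces is also Lusztig's idea \cite{lusztig79, traces}, and Abreu--Nigro--Ram \cite{anr} count points of Hessenberg varieties for nonsplit elements in type $A$.
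Our contribution is to link such counts to the monodromy through Lemma~\ref{lem:monodromy}, so that they can replace the theory of character sheaves.

\section{Setup}

Here we fix notation and state the results that we quote.
From now on, $G$ denotes the split reductive group scheme over $\ZZ[1/\ell]$ with the given root datum, and we say so when we pass to a field.
Let $T \subseteq B_+$ be a split maximal torus and a Borel, and let $U$ be the unipotent radical of $B_+$.
Let $O_z \subseteq \cB \times \cB$ be the locus of pairs in relative position $z$.
We fix any prime power $q$ prime to $\ell$, and write $F$ for the $q$-Frobenius.

\subsection{The Torsor}\label{subsec:torsor}

Let $T^\rs \subseteq T$ be the open subscheme where no root takes the value $1$.
The map
\[
\tilde{G} := G/T \times T^\rs \to G, \qquad (xT, t) \mapsto xtx^{-1},
\]
is \'etale, because $\Ad(t) - 1$ is invertible on $\Lie(G)/\Lie(T)$.
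Its image is the open subscheme $G^\rs$.
The action $(xT, t)w = (x\dot{w}T, \dot{w}^{-1}t\dot{w})$ is simply transitive on geometric fibers, so $\tilde{G} \to G^\rs$ is a $W$-torsor.
Over $\kk$, the map $(xT, t) \mapsto (x \cdot B_+, xtx^{-1})$ identifies it with $Y_e|_{G^\rs}$.
The scheme $\tilde{G}$ is smooth over $\ZZ[1/\ell]$ with connected fibers, hence normal and connected.

We say that $g \in G^\rs(\FF_{q^a})$ has \emph{type $w$} if $F^a(\tilde{g}) = \tilde{g}w$ for some geometric point $\tilde{g}$ of $\tilde{G}$ above $g$.
Each type occurs for infinitely many $a$.
Indeed, Lang's theorem gives $x$ with $x^{-1}F(x) = \dot{w}$.
The irreducible variety $xT^\rs x^{-1}$ is $F$-stable, so by Lang--Weil, it has $\FF_{q^a}$-points for all large $a$.
They have type $w^a$, which equals $w$ when $a \equiv 1 \bmod |W|$.

\subsection{Bott--Samelson Varieties}

For a word $\bs = (s_1, \ldots, s_k)$ in $S$, put
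\[
h_\bs = (1 + \delta_{s_1}) \cdots (1 + \delta_{s_k}).
\]
Let $O_\bs$ be the scheme of chains of Borels $(B_0, \ldots, B_k)$ in which each pair $(B_{i - 1}, B_i)$ has relative position $e$ or $s_i$.
It is an iterated $\mathbf{P}^1$-bundle over $\cB$.
Let $\mu \colon O_\bs \to \cB \times \cB$ send a chain to $(B_0, B_k)$.
The usual geometric description of the Kazhdan--Lusztig basis \cite{kl, springer} reads as follows.

\begin{thm}[Kazhdan--Lusztig, Springer]\label{thm:bs}
If $\bs$ is a reduced word for $z$, then there are integers $m_{y, j} \geq 0$ such that, over $\kk$,
\begin{align*}
\mu_\ast \QL &\simeq \IC(\bar{O}_z) \oplus \bigoplus_{y < z} \bigoplus_j \IC(\bar{O}_y)[-2j]^{\oplus m_{y, j}},\\
h_\bs &= \vv^{\ell(z)} c_z + \sum_{y < z} \sum_j m_{y, j} \vv^{2j + \ell(y)} c_y.
\end{align*}
\end{thm}

We will study the projective morphism $\pi_\bs \colon Y_\bs \to G^\rs$, where
\[
Y_\bs = \{(B_0, \ldots, B_k, g) \in O_\bs \times G^\rs \mid B_k = g^{-1} \cdot B_0\}.
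\]
Its fibers are denoted $Y_{\bs, g}$.
To describe their cohomology, we use \cite{bb73, bb76}:

\begin{thm}[Bia{\l}ynicki-Birula]\label{thm:bb}
Let $\mathbf{G}_m$ act with finitely many fixed points on a smooth projective variety $Y$ over an algebraically closed field.
Then the attracting sets of the fixed points pave $Y$ by affine spaces.
Hence $Y$ has no odd cohomology, and the cycle classes of the closures of these cells span $\bigoplus_i \HH^{2i}(Y)(i)$.
\end{thm}

\subsection{Finite Reductive Groups}\label{subsec:finite}

For $a \geq 1$, let $G_a$, $U_a$, $\cB_a$ be the sets of $\FF_{q^a}$-points of $G$, $U$, $\cB$.
Fix $q^{1/2} \in \QL$.
Specialized at $\vv = q^{a/2}$, the Hecke algebra becomes semisimple over $\QL$, and the $\psi_\vv$ become its distinct irreducible characters $\psi_{(a)}$.
It acts on $\QL[\cB_a]$ from the right, with $\delta_w$ taking $B$ to the sum of all $B'$ such that $B \xrightarrow{w} B'$.
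By Iwahori's theorem \cite[\S 8.4]{gp}, the multiplicity space of $\psi_{(a)}$ is an irreducible $G_a$-module $V_\psi^a$.
Writing $\rho_\psi^a$ for its character, we have
\begin{equation}\label{eq:iwahori}
\tr(\gamma \otimes h \mid \QL[\cB_a]) = \sum_\psi \rho_\psi^a(\gamma)\, \psi_{(a)}(h)
\qquad\text{for $\gamma \in G_a$ and $h \in H_W$}.
\end{equation}
For $h = \delta_w$, the left side counts the $B \in \cB_a$ with $B \xrightarrow{w} \gamma^{-1} \cdot B$.
For $h = h_\bs$, it counts the chains in $O_\bs(\FF_{q^a})$ with $B_k = \gamma^{-1} \cdot B_0$.

Let $X_w^a = \{B \mid B \xrightarrow{w} F^a(B)\}$, a Deligne--Lusztig variety over $\bar{\FF}_q$.
Let $R_w^a$ be the virtual character of $G_a$ on $\sum_i (-1)^i \HH_c^i(X_w^a)$.
We define numbers $\{\chi, \psi\}_a$ by
\begin{equation}\label{eq:pairing}
(\rho_\chi^a, R_w^a)_{G_a} = \sum_\psi \{\chi, \psi\}_a\, \psi(w)
\qquad\text{for all $w \in W$}.
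\end{equation}
Equivalently, $\{\chi, \psi\}_a$ is the scalar product of $\rho_\chi^a$ with the almost-character $|W|^{-1}\sum_w \psi(w) R_w^a$.
Thus $\{\chi, \psi\} := \{\chi, \psi\}_1$ is the pairing defined in \cite[Appendix~A]{trinh}.
It is known not to depend on $q$, but we will not assume this.

\begin{thm}[Deligne--Lusztig {\cite[7.9]{dl}}]\label{thm:dl}
If $g \in G^\rs(\FF_{q^a})$ has type $w$, then $\rho_\psi^a(g) = (\rho_\psi^a, R_w^a)_{G_a}$ for all $\psi \in \Irr(W)$.
\end{thm}

This comes from the basic character and orthogonality formulas of \cite{dl}.
They give $\rho(g) = \sum_\theta \theta(g) (\rho, R_{T_g}^\theta)$ for any character $\rho$, where $T_g$ is the maximal torus containing $g$, and only $\theta = 1$ contributes when $\rho$ is unipotent.

Finally, here is the symmetry proved in Appendix~\ref{sec:fourier}.

\begin{prop}\label{prop:symmetry}
For all $a, b \geq 1$, we have $\{\chi, \psi\}_a = \{\psi, \chi\}_b$.
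\end{prop}

\section{The Regular Semisimple Locus}\label{sec:rs}

We now prove Theorem~\ref{thm:main}, treating the family $\pi_\bs$ first.

\begin{lem}\label{lem:smooth}
The map $f \colon G \times \cB \times G^\rs \to \cB \times \cB \times G^\rs$ given by $f(x, B, g) = (x \cdot B, xg^{-1} \cdot B, g)$ is smooth.
\end{lem}

\begin{proof}
Source and target are smooth over $G^\rs$.
So we may fix a geometric point $g$ and check that $f_g \colon G \times \cB \to \cB \times \cB$ has surjective differential.
By $G$-equivariance, it is enough to do so at the points $(1, B)$.

Let $\mathfrak{g}$, $\mathfrak{b}$, $\mathfrak{b}'$ be the Lie algebras of $G$, $B$, $g^{-1} \cdot B$.
The image of the differential in $\mathfrak{g}/\mathfrak{b} \oplus \mathfrak{g}/\mathfrak{b}'$ consists of the classes of $(\xi + \eta, \xi + \Ad(g^{-1})\eta)$ for $\xi, \eta \in \mathfrak{g}$.
So we need $\mathfrak{m} + \mathfrak{b}' = \mathfrak{g}$, where $\mathfrak{m} = (\Ad(g^{-1}) - 1)\mathfrak{g}$.
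As $g$ is regular semisimple, $\mathfrak{m}$ is the sum of the root spaces of $T_g$.

The Borels $B'$ with $\mathfrak{m} + \Lie(B') \neq \mathfrak{g}$ form a closed $T_g$-stable subset of $\cB$.
If nonempty, it has a $T_g$-fixed point: that is, a member containing $T_g$.
This is impossible, since $\mathfrak{m} + \Lie(T_g) = \mathfrak{g}$.
\end{proof}

Let $\act \colon \cB \times G \to \cB \times \cB$ be the smooth map $(B, g) \mapsto (B, g^{-1} \cdot B)$, and let $\pr \colon \cB \times G \to G$ be the projection.
Smooth pullback commutes with taking closures and $\IC$ complexes.
So over $\kk$, we have $\bar{K}_z = \pr_\ast \act^\ast \IC(\bar{O}_z)$.

\begin{cor}\label{cor:smooth}
\begin{enumerate}
\item The map $\pi_\bs$ is smooth.
\item For $g \in G^\rs(\kk)$, the stalk of $\cH^j(\bar{K}_z)$ at $g$ is $\IH^j(\bar{Y}_{z, g})$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Translating chains by $x^{-1}$ identifies the pullback of $O_\bs \times G^\rs$ along $f$ with $G \times Y_\bs$.
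So $G \times Y_\bs$ is smooth over $O_\bs \times G^\rs$, hence over $G^\rs$.
Smoothness descends along the smooth surjection $G \times Y_\bs \to Y_\bs$.

(2) Since $f_g$ is smooth and $f_g^{-1}(O_z) = G \times Y_{z, g}$, we have $f_g^\ast \IC(\bar{O}_z) = \QL \boxtimes \IC(\bar{Y}_{z, g})$.
Restricting to $x = 1$ shows that $\act^\ast \IC(\bar{O}_z)$ restricts to $\IC(\bar{Y}_{z, g})$ on $\cB \times \{g\}$.
Now apply proper base change.
\end{proof}

In the next lemma, it matters that the base $G^\rs$ is a scheme over $\ZZ[1/\ell]$.

\begin{lem}\label{lem:monodromy}
The sheaf $R^j \pi_{\bs, \ast} \QL$ vanishes for odd $j$.
For each $i$, there is a representation $E_\bs^i$ of $W$ such that $R^{2i} \pi_{\bs, \ast} \QL(i)$ is the lisse sheaf attached to $E_\bs^i$ by the torsor $\tilde{G} \to G^\rs$.
\end{lem}

\begin{proof}
These sheaves are lisse, since $\pi_\bs$ is smooth and proper.
Let $K$ be the function field of $\tilde{G}$.
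Write the generic point as $(xT, t)$ with $x \in G(\bar{K})$, and let $Y$ be the geometric fiber of $\pi_\bs$ over $g = xtx^{-1} \in G^\rs(K)$.
As $\tilde{G}$ is normal and connected, $\Gal(\bar{K}/K)$ surjects onto $\pi_1(\tilde{G})$, the kernel of $\pi_1(G^\rs) \to W$.
So we must show that $Y$ has no odd cohomology and that $\Gal(\bar{K}/K)$ acts trivially on $\HH^{2i}(Y)(i)$.

Choose a cocharacter $\lambda$ of $T$ orthogonal to no root.
The cocharacter $x\lambda x^{-1}$ centralizes $g$, so it acts on $Y$.
Its fixed points in $\cB$ are the Borels $x\dot{y} \cdot B_+$ for $y \in W$.
The cocharacter and each of these Borels depend only on the coset $xT$, so they are defined over $K$.
Thus $\mathbf{G}_m$ acts on $Y \subseteq \cB^{k + 1}$ over $K$, with finitely many fixed points, all of them $K$-rational.

It follows that each attracting cell is Galois-stable, and hence that the cycle class of its closure is Galois-invariant.
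Theorem~\ref{thm:bb} now gives both claims.
\end{proof}

\begin{prop}\label{prop:count}
For all $w \in W$, we have
\[
\sum_i \vv^{2i} \tr(w \mid E_\bs^i) = \sum_{\chi, \psi} \{\chi, \psi\}\, \psi_\vv(h_\bs)\, \chi(w).
\]
\end{prop}

\begin{proof}
Let $g \in G^\rs(\FF_{q^a})$ have type $w$.
The image of its Frobenius under $\pi_1(G^\rs) \to W$ is conjugate to $w^{\pm 1}$, and the sign does not affect traces.
So by Lemma~\ref{lem:monodromy}, the geometric fiber of $\pi_\bs$ over $g$ has only even cohomology, and $F^a$ has trace $q^{ai}\tr(w \mid E_\bs^i)$ in degree $2i$.
Therefore,
\begin{align*}
\sum_i q^{ai} \tr(w \mid E_\bs^i)
&= |Y_{\bs, g}(\FF_{q^a})|
&&\text{by the trace formula}\\
&= \sum_\psi \rho_\psi^a(g)\, \psi_{(a)}(h_\bs)
&&\text{by \eqref{eq:iwahori}}\\
&= \sum_{\chi, \psi} \{\psi, \chi\}_a\, \psi_{(a)}(h_\bs)\, \chi(w)
&&\text{by Theorem~\ref{thm:dl} and \eqref{eq:pairing}}\\
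&= \sum_{\chi, \psi} \{\chi, \psi\}\, \psi_{(a)}(h_\bs)\, \chi(w)
&&\text{by Proposition~\ref{prop:symmetry}}.
\end{align*}
This is the desired identity at $\vv = q^{a/2}$.
By \S\ref{subsec:torsor}, it holds for infinitely many $a$, so it holds identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work over $\kk$.
Choose a reduced word $\bs$ for $z$, and apply $\pr_\ast \act^\ast$ to the first display in Theorem~\ref{thm:bs}.
By proper base change, we get an isomorphism over $G^\rs$:
\[
\pi_{\bs, \ast} \QL \simeq \bar{K}_z \oplus \bigoplus_{y < z} \bigoplus_j \bar{K}_y[-2j]^{\oplus m_{y, j}}.
\]
Each cohomology sheaf of $\bar{K}_z|_{G^\rs}$ is thus a direct summand of the corresponding one for $\pi_{\bs, \ast}\QL$.
Tate twists are trivial over $\kk$, so part (1) follows from Lemma~\ref{lem:monodromy} and Corollary~\ref{cor:smooth}(2).

Write $I_z(w)$ for the left side of part (2).
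Taking graded traces on the stalks at $g$ gives
\[
\sum_i \vv^{2i} \tr(w \mid E_\bs^i) = I_z(w) + \sum_{y < z} \sum_j m_{y, j} \vv^{2j} I_y(w).
\]
By Proposition~\ref{prop:count} and the second display in Theorem~\ref{thm:bs}, the same identity holds with $\vv^{\ell(y)}\tau_{y, \vv}$ in place of $I_y$ for every $y \leq z$.
Part (2) follows by induction on $\ell(z)$.
\end{proof}

\begin{ex}
In type $B_2$, take $z = s_1s_2$ and $\bs = (s_1, s_2)$, so that $h_\bs = \vv^2 c_z$.
Let $r$ be the reflection character, and let $\epsilon_1, \epsilon_2$ be the linear characters other than the trivial and sign characters.
The only nonzero values $\psi_\vv(h_\bs)$ are $(1 + \vv^2)^2$ for $\psi = 1$ and $2\vv^2$ for $\psi = r$.
So for $g \in G^\rs(\FF_q)$, the surface $\bar{Y}_{z, g}$ has $(1 + q)^2 + 2q\rho_r^1(g)$ rational points.
If $g$ has type $w$, then $2\rho_r^1(g)$ is known to be $(r + \epsilon_1 + \epsilon_2)(w)$.
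Accordingly, $W$ acts on $\HH^2$ with character $2 + r + \epsilon_1 + \epsilon_2$.
\end{ex}

\appendix

\section{Symmetry of the Exotic Fourier Transform}\label{sec:fourier}

This appendix proves Proposition~\ref{prop:symmetry} by writing $\{\chi, \psi\}_a$ as a visibly symmetric sum.
The method is Shintani descent, as developed for Deligne--Lusztig varieties by Asai \cite{asai}, Lusztig \cite[Chapter~2]{lusztig84}, and Digne--Michel \cite{dm}.
We claim no novelty for the method or for the result.
Throughout, we work over $\bar{\FF}_q$.

The first lemma uses the recursion behind Deodhar's decomposition \cite{deodhar}; compare \cite{partitions}.

\begin{lem}\label{lem:tate}
Every eigenvalue of $F$ on $\HH_c^\ast(X_w^a)^{U_a}$ is an integer power of $q$.
\end{lem}

\begin{proof}
For $y \in W$, let $o_y \colon U \to C_y$ be the orbit map $u \mapsto u\dot{y} \cdot B_+$ onto the Schubert cell.
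Over $\FF_q$, it is a trivial bundle of affine spaces, so it has a section.
By the long exact sequences for the $U$-stable stratification by Schubert cells, we may fix $y$ and replace $X_w^a$ with $X_w^a \cap C_y$.
For $x \in W$, put
\[
D_{x, w} = \{B \in C_y \mid \dot{x} \cdot B_+ \xrightarrow{w} B\}.
\]
We have $o_y(u) \in X_w^a$ if and only if $o_y(u^{-1}F^a(u)) \in D_{y, w}$.
So the Lang map $u \mapsto u^{-1}F^a(u)$, which commutes with $F$, identifies $U_a \backslash o_y^{-1}(X_w^a \cap C_y)$ with $o_y^{-1}(D_{y, w})$.
Cancelling the shift and twist due to the fibers of $o_y$, we get an $F$-equivariant isomorphism
\[
\HH_c^\ast(X_w^a \cap C_y)^{U_a} \simeq \HH_c^\ast(D_{y, w}).
\]

We show by induction on $\ell(w)$ that for every $x$, the eigenvalues of $F$ on $\HH_c^\ast(D_{x, w})$ are powers of $q$.
The variety $D_{x, e}$ is a point or empty.
Suppose that $w = sw'$ with $s \in S$ and $\ell(w') < \ell(w)$.
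Each $B \in D_{x, w}$ determines a unique $B'$ such that $\dot{x} \cdot B_+ \xrightarrow{s} B' \xrightarrow{w'} B$.
This defines a morphism from $D_{x, w}$ to the affine line $L = \{B' \mid \dot{x} \cdot B_+ \xrightarrow{s} B'\}$.
Each nonempty intersection $L \cap C_{x'}$ is a point, $\mathbf{G}_m$, or $\mathbf{A}^1$ over $\FF_q$.
As $U$ preserves $C_y$, translation by a section of $o_{x'}$ identifies its preimage with $(L \cap C_{x'}) \times D_{x', w'}$.
The K\"unneth formula and the long exact sequence complete the induction.
\end{proof}

The group $G(\bar{\FF}_q) \rtimes \langle F \rangle$ acts on $\cB(\bar{\FF}_q)$, preserving relative positions.
The centralizer of $F^a$ in this group is $\Gamma_a = G_a \rtimes \langle F \rangle$.
It permutes the finite set $\cB_a$ and commutes with the Hecke operators.
Hence $V_\psi^a$ is a $\Gamma_a$-module, and \eqref{eq:iwahori} holds for all $\gamma \in \Gamma_a$.
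The values of $\rho_\psi^a$ on $\Gamma_a$ are sums of roots of unity, which we view as complex numbers.

For $a, b \geq 1$, let
\[
\Lambda_{a, b} = \{x \in G(\bar{\FF}_q) \mid xF^bx^{-1} \in \Gamma_a\} = \{x \in G(\bar{\FF}_q) \mid x^{-1}F^ax \in \Gamma_b\}.
\]
Both conditions say that $F^a$ commutes with $xF^bx^{-1}$.
By Lang's theorem, $x \mapsto xF^bx^{-1}$ maps $\Lambda_{a, b}$ onto the coset $G_aF^b$, with fibers $xG_b$.
Likewise, $x \mapsto x^{-1}F^ax$ maps it onto $G_bF^a$, with fibers $G_ax$.
Set
\[
N_{\chi, \psi}(a, b) = \frac{1}{|G_a||G_b|} \sum_{x \in \Lambda_{a, b}} \rho_\chi^a(xF^bx^{-1})\, \rho_\psi^b(x^{-1}F^ax).
\]
Replacing $x$ with $x^{-1}$ shows that $N_{\chi, \psi}(a, b) = N_{\psi, \chi}(b, a)$.
So Proposition~\ref{prop:symmetry} follows from:

\begin{lem}
For all $a, b \geq 1$, we have $N_{\chi, \psi}(a, b) = \{\chi, \psi\}_a$.
\end{lem}

\begin{proof}
Fix $a$ and $\chi$.
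Pullback defines a right action of $\Gamma_a$ on $\HH_c^i(X_w^a)$.
Let $M^i$ be the dual space, with the transposed left action.
Since $V_\chi^a$ is a $\Gamma_a$-submodule of $\QL[\cB_a]$, and $G_a$ is transitive on $\cB_a$, taking the coefficient of $B_+$ embeds $(V_\chi^a \otimes M^i)^{G_a}$ into $(M^i)^{U_a}$, compatibly with $F$.
So by Lemma~\ref{lem:tate}, there is $P_w \in \ZZ[t^{\pm 1}]$ such that for all $b \geq 0$,
\begin{align*}
P_w(q^b)
&= \sum_i (-1)^i \tr(F^b \mid (V_\chi^a \otimes M^i)^{G_a})\\
&= \frac{1}{|G_a|} \sum_{\gamma \in G_aF^b} \rho_\chi^a(\gamma) \sum_i (-1)^i \tr(\gamma \mid M^i).
\end{align*}
At $b = 0$, this says that $P_w(1) = (\rho_\chi^a, R_w^a)_{G_a}$.

For $b \geq 1$, write $\gamma = xF^bx^{-1}$ with $x \in \Lambda_{a, b}$, and put $\gamma' = x^{-1}F^ax$.
Translation by $x^{-1}$ carries $X_w^a$ to $\{B \mid B \xrightarrow{w} \gamma' \cdot B\}$ and carries $\gamma$ to $F^b$.
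So by the trace formula, the inner sum counts the $B \in \cB_b$ with $B \xrightarrow{w} \gamma' \cdot B$.
This number is $\tr(\gamma' \otimes \delta_{w^{-1}} \mid \QL[\cB_b])$, so \eqref{eq:iwahori} gives
\begin{equation}\label{eq:shintani}
P_w(q^b) = \sum_\psi N_{\chi, \psi}(a, b)\, \psi_{(b)}(\delta_{w^{-1}})
\qquad\text{for all $w \in W$ and $b \geq 1$}.
\end{equation}
The $\psi_{(b)}$ are linearly independent, so these equations determine the $N_{\chi, \psi}(a, b)$.

We claim that $N = N_{\chi, \psi}(a, b)$ takes finitely many values as $b$ runs over the positive even integers.
This follows from three observations.
\begin{enumerate}
\item $N$ is rational, because for even $b$, the system \eqref{eq:shintani} has rational coefficients.
\item $|G_a|N$ is an algebraic integer, because the summand defining $N$ is constant on each coset $xG_b$.
\item $|N| \leq 1$ by Cauchy--Schwarz.
Indeed, the mean of $|\rho_\chi^a|^2$ over $G_aF^b$ is the trace of $F^b$ on $\End_{G_a}(V_\chi^a)$, which is $1$ by Schur's lemma.
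The same holds for $|\rho_\psi^b|^2$ over $G_bF^a$.
\end{enumerate}
Hence a single vector $(n_\psi)_\psi$ equals $(N_{\chi, \psi}(a, b))_\psi$ for infinitely many $b$.
By \eqref{eq:shintani}, we obtain identities of Laurent polynomials
\[
P_w(\vv^2) = \sum_\psi n_\psi\, \psi_\vv(\delta_{w^{-1}})
\qquad\text{for all $w \in W$}.
\]
Setting $\vv = q^{b/2}$ and comparing with \eqref{eq:shintani}, we find that $n_\psi = N_{\chi, \psi}(a, b)$ for every $b \geq 1$.
Setting $\vv = 1$ and comparing with \eqref{eq:pairing}, we find that $n_\psi = \{\chi, \psi\}_a$.
\end{proof}

\end{document}
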